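\documentclass[12pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin = 3cm]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lead}{lead}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Leading Exponents and Blackbox Identity Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The transcendence degree of a set of polynomials is the size of its largest algebraically independent subset. Beecken, Mittmann and Saxena gave a blackbox identity test for degree-$d$ circuits $C(f_1,\ldots,f_m)$ whose inputs are $\ell$-sparse, $n$-variate, of degree $\delta$ and of transcendence degree $r$. It takes $\poly(nd\ell\delta)^r$ time if the characteristic is zero or exceeds $\delta^r$. We give a short proof of this theorem from first principles. It rests on two observations:
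\begin{enumerate}
\item Such a circuit can have exponentially many monomials, but in characteristic zero at most $(\ell(d+1))^r$ of them can be leading. So the usual test for sparse polynomials already works.
\item In positive characteristic, a dimension count shows that it suffices to apply the same test twice.
\end{enumerate}
The proof needs no faithful homomorphism, no rank extractor and no degree bound for annihilating polynomials. The same construction also yields the known bound for arbitrary fields.
\end{abstract}

\section{Introduction}

In polynomial identity testing (PIT) we have to decide whether an arithmetic circuit over a field $K$ computes zero. A random evaluation answers this with high probability \cite{Sch80,Zip79}, and the challenge is to do without randomness. A \emph{blackbox} test may only evaluate the circuit. It amounts to a \emph{hitting set}, that is, a set $\mathcal{H}\subset\ol{K}^n$ on which no nonzero circuit of the given family vanishes identically. The basic family with small explicit hitting sets is that of \emph{sparse} polynomials. There one substitutes $x_j\mapsto t^{w_j}$, with weights $w_j$ that keep the monomials apart \cite{KS01}. For other families see the survey \cite{Sax14}.

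Polynomials $g_1,\ldots,g_s$ are \emph{algebraically dependent} if $F(g_1,\ldots,g_s)=0$ for some nonzero polynomial $F$, an \emph{annihilator}. The \emph{transcendence degree} ($\trdeg$) of a set of polynomials is the largest size of an independent subset. Beecken, Mittmann \& Saxena \cite{BMS11} brought this notion into PIT and found a hitting set for arbitrary circuits whose inputs are sparse and have small $\trdeg$. Their proof reduces the number of variables by a \emph{faithful} homomorphism, one that preserves the $\trdeg$ of the inputs. It draws on theorems of Perron, Jacobi and Krull.

The simplest proof we know of comes from Agrawal, Saha, Saptharishi \& Saxena \cite[Sect.~2]{ASSS16} (see also \cite[Sect.~3.2]{Sax14}). They removed Krull's theorem and simplified the homomorphism. Besides sparse PIT and a brute-force test in few variables, their argument has three parts:
\begin{enumerate}
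\item[(a)] Independent polynomials have a Jacobian of full rank. In positive characteristic this needs a degree bound for annihilators, such as Perron's.
\item[(b)] A map that preserves the rank of the Jacobian becomes faithful when it is combined with the rank extractor of Gabizon \& Raz \cite{GR08}.
\item[(c)] A faithful map keeps every nonzero circuit in the inputs nonzero.
\end{enumerate}
We show that all three can be dropped. The substitution for sparse polynomials can be applied to the circuit itself.

\subsection{Our main results}

Our main result is a new proof of the following theorem.

\begin{theorem}[{\cite[Theorem 1]{BMS11}}]\label{thm:main}
Let $f_1,\ldots,f_m\in K[x_1,\ldots,x_n]$ have at most $\ell$ monomials each, degree at most $\delta$, and $\trdeg$ at most $r$. Let $C$ be a circuit such that $C':=C(f_1,\ldots,f_m)$ has degree at most $d$. If the characteristic of $K$ is zero or exceeds $\delta^r$, then $C'=0$ can be decided by a deterministic blackbox test in $\poly(nd\ell)^r$ time, and hence in $\poly(\size(C')\cdot d\ell\delta)^r$ time.
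\end{theorem}

Our hitting set is in fact valid in every characteristic $p>0$, at the price of a factor $(n+1)^{O(r\delta^r/p)}$ (Theorem \ref{thm:hitting}). The assumption on the characteristic is only used to bound this factor.

The reason behind the proof is easiest to state for the \emph{Newton polytope} of $C'$, the convex hull of its exponent vectors.

\begin{theorem}\label{thm:vertices}
Let $C'\ne0$ be a circuit as in Theorem \ref{thm:main}, over a field whose characteristic is zero or exceeds $d$. Then its Newton polytope has at most $(\ell(d+1))^r$ vertices.
\end{theorem}

For example, $(x_1+\dots+x_n)^n$ has exponentially many monomials but only $n$ vertices. The factor $\ell^r$ is necessary, as a product of $r$ sums of $\ell$ fresh variables shows.

\subsection{Organization and our approach}

The gradient of $C'$ lies in the span of the gradients of the $f_i$. Comparing one coefficient in this relation confines the leading exponent of $C'$, under any order, to one of at most $\ell^r$ subspaces of dimension at most $r$ (Sect.~\ref{sec:few}). If the characteristic is zero or exceeds $d$, this finishes the proof.

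In smaller characteristic $p$ the comparison sees exponents only modulo $p$, so it is useful only up to degree about $rp$. A dimension count shows that degree $r\delta^r$ is all we need (Sect.~\ref{sec:span}). The hitting set follows in Sect.~\ref{sec:hitting}. Sect.~\ref{sec:prelim} collects the standard tools, with proofs.

\paragraph{Sources of the ideas}
That Jacobian minors of sparse polynomials are sparse is central already in \cite{BMS11}. The relation between the gradients is used for lower bounds in \cite{ASSS16}. Taking leading terms to locate the vertices of a polynomial that is killed by a derivation is a known technique in affine algebraic geometry \cite{HM00,Kur04}. Counting dimensions by leading exponents is classical, and underlies Newton--Okounkov bodies \cite{KK12}. In PIT, extremal monomials have been used by showing that they involve few variables \cite{For15,KS17}, whereas we bound their number. Vertex counts of Newton polytopes appear in work on lower bounds and factoring \cite{KPTT15,BSV20}. We have not found Theorem \ref{thm:vertices}, or this route to Theorem \ref{thm:main}, in the literature.

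\section{Preliminaries: Orders, weights \& gradients}\label{sec:prelim}

Fix $n,d,r,\delta,\ell\ge1$ and write $K[\x]=K[x_1,\ldots,x_n]$. The characteristic $p\ge0$ of $K$ is arbitrary, and $\lfloor D/p\rfloor$ means $0$ when $p=0$. Extending the field cannot increase $\trdeg$, so we assume $K=\ol{K}$.

Throughout, $f_1,\ldots,f_m\in K[\x]$ are $\ell$-sparse, of degree at most $\delta$ and of $\trdeg$ $\rho\le r$. Every circuit $C(f_1,\ldots,f_m)$ computes an element of the algebra
\[
	A:=K[f_1,\ldots,f_m].
\]
We use the textbook fact that any $\rho+1$ elements of $A$ are algebraically dependent \cite[Chap.~VIII, \S1]{Lan02}.

\subsection{Orders}

For $v\in\N^n$ put $\abs{v}=v_1+\dots+v_n$. For $g=\sum_v c_v\x^v$ put $\supp(g)=\{v\mid c_v\ne0\}$. By an \emph{order} we mean a total order on $\N^n$ such that $u\prec v$ implies $u+z\prec v+z$. For instance, we may compare the values of some linear forms one after another, and break the remaining ties lexicographically.

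The \emph{leading exponent} $\lead(g)$ of $g\ne0$ is the largest element of $\supp(g)$. Leading exponents add under multiplication, and polynomials with distinct leading exponents are linearly independent. By Gaussian elimination, a $k$-dimensional space of polynomials has $k$ distinct leading exponents.

The vectors of a subspace $L\subseteq\Q^n$ of dimension at most $k$ are determined by a fixed set of at most $k$ coordinates. Hence
\begin{equation}\label{eqn:count}
	\#\{v\in L\cap\N^n \mid \abs{v}\le D\}\ \le\ \binom{D+k}{k}\ \le\ (D+1)^k .
\end{equation}

\subsection{Weights}

A vector $w\in\N^n$ \emph{separates} a set $E\subset\N^n$ if the \emph{weights} $w\cdot v$, for $v\in E$, are distinct. We write $t^w=(t^{w_1},\ldots,t^{w_n})$ and multiply such tuples coordinatewise. For a prime $q$ let
\[
	W_q:=\bigl\{(k \bmod q,\ k^2 \bmod q,\ \ldots,\ k^n\bmod q) \bigm| 0\le k<q\bigr\}\subseteq\{0,\ldots,q-1\}^n .
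\]

\begin{lemma}[Klivans--Spielman \cite{KS01}]\label{lem:weights}
Let $E\subseteq\{0,\ldots,d\}^n$ have at most $M$ elements, and let $q>\max\{d,nM^2\}$ be prime. Then some $w\in W_q$ separates $E$.
\end{lemma}
\begin{proof}
For $u\ne v$ in $E$, the sum $\sum_j(u_j-v_j)k^j$ is a nonzero polynomial in $k$ over $\F_q$, so it has at most $n$ roots. All pairs together exclude at most $nM^2<q$ values of $k$.
\end{proof}

\subsection{Gradients}

We use the scaled gradient $\nabla g:=(x_1\partial_{x_1}g,\ldots,x_n\partial_{x_n}g)$. If $\ol{v}$ denotes the image of $v\in\N^n$ in $K^n$, then
\begin{equation}\label{eqn:euler}
	\nabla\Bigl(\sum_v c_v\x^v\Bigr)=\sum_v c_v\x^v\,\ol{v} .
\end{equation}
Of the classical Jacobian criterion we need only the easy direction, which holds over every field.

\begin{lemma}\label{lem:jacobi}
If $g_1,\ldots,g_s\in K[\x]$ are algebraically dependent, then $\nabla g_1,\ldots,\nabla g_s$ are linearly dependent over $K(\x)$.
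\end{lemma}
\begin{proof}
An annihilator $F$ of least degree is neither constant nor, for $p>0$, a $p$-th power. Since $K=\ol{K}$, some partial derivative of $F$ is nonzero, and by minimality it is not an annihilator. So the chain rule gives the nontrivial relation $\sum_i(\partial_iF)(g_1,\ldots,g_s)\,\nabla g_i=0$.
\end{proof}

\section{Leading exponents: Counting and spanning}

Let $E_D$ be the set of leading exponents of \emph{all} nonzero $g\in A$ of degree at most $D$, under \emph{all} orders.

\subsection{Few leading exponents (proving Theorem \ref{thm:vertices})}\label{sec:few}

\begin{lemma}[$E_D$ is small]\label{lem:few}
For every $D\ge0$ we have $\abs{E_D}\le(\ell(D+1))^r\,(n+1)^{\lfloor D/p\rfloor}$.
\end{lemma}
\begin{proof}
Renumber so that $\nabla f_1,\ldots,\nabla f_s$ is a basis of the $K(\x)$-span of all the $\nabla f_i$. Lemma \ref{lem:jacobi} gives $s\le r$. Expand their exterior product, which is the vector of $s\times s$ minors, into monomials:
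\[
	0\ne\omega:=\nabla f_1\wedge\dots\wedge\nabla f_s=\sum_{u\in U}\x^u\,\omega_u,
	\qquad 0\ne\omega_u\in{\textstyle\bigwedge^s}K^n .
\]
(If $s=0$, then $\omega=1$.) By \eqref{eqn:euler}, $\abs{U}\le\ell^s$. For each $u\in U$ fix an $s$-subset $I_u\subseteq\{1,\ldots,n\}$ that indexes a nonzero coordinate of $\omega_u$.

Take any order and any nonzero $g\in A$ of degree at most $D$. Let $v=\lead(g)$ and let $u$ be the largest element of $U$. By the chain rule $\nabla g$ lies in the span of the $\nabla f_i$, so $\nabla g\wedge\omega=0$. The monomial $\x^{v+u}$ arises in this product in only one way, and its coefficient gives
\[
	\ol{v}\wedge\omega_u=0 .
\]
For $j\notin I_u$, the coordinate $I_u\cup\{j\}$ of this equation expresses $\ol{v}_j$ as a linear combination of the $\ol{v}_i$, $i\in I_u$, with coefficients depending only on $u$. Thus $u$ and $(v_i)_{i\in I_u}$ determine $\ol{v}$, which leaves at most $\ell^s(D+1)^s$ possibilities for $\ol{v}$.

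If $p=0$, then $\ol{v}$ determines $v$. Otherwise $v=(v\bmod p)+pz$, where $z\in\N^n$ and $\abs{z}\le\lfloor D/p\rfloor$. There are at most $(n+1)^{\lfloor D/p\rfloor}$ such $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vertices}]
Each vertex is the unique maximizer of a linear form on $\supp(C')$, so it belongs to $E_d$. Apply Lemma \ref{lem:few}, where now $\lfloor d/p\rfloor=0$.
\end{proof}

For $p=0$ or $p>d$ this already proves Theorem \ref{thm:main}. By Lemma \ref{lem:weights} with $M=(\ell(d+1))^r$, some $w\in W_q$ separates the vertices. The face of largest weight is then a single point. So $C'(t^w)$ is a nonzero univariate polynomial of degree less than $dq$, and it suffices to try $dq$ values of $t$ for each $w$.

\subsection{Low degree suffices (towards positive characteristic)}\label{sec:span}

The next lemma lets us apply Lemma \ref{lem:few} with $D\le r\delta^r$, however large $d$ is.

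\begin{lemma}[Low degree spans]\label{lem:span}
Fix an order, and let $L\subseteq\Q^n$ be the span of the leading exponents of all nonzero $g\in A$. Then $\dim L\le r$, and the $g$ of degree at most $r\delta^r$ suffice to span $L$.
\end{lemma}
\begin{proof}
If $g_1,\ldots,g_k$ have linearly independent leading exponents, then their power products have distinct leading exponents, so $g_1,\ldots,g_k$ are algebraically independent. Hence $\dim L\le\rho\le r$, and we may assume $\rho\ge1$.

Choose $\rho$ algebraically independent $f_i$ and put $N=\rho\delta^{\rho-1}$. Their power products with at most $N$ factors span a space of dimension $\binom{N+\rho}{\rho}$, whose elements have degree at most $\delta N\le r\delta^r$. The number of leading exponents of this space is
\[
	\binom{N+\rho}{\rho}=(\delta^{\rho-1}+1)\prod_{i=1}^{\rho-1}\frac{N+i}{i}
	\ >\ \prod_{i=1}^{\rho-1}\frac{\delta N+i}{i}=\binom{\delta N+\rho-1}{\rho-1}.
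\]
By \eqref{eqn:count} they do not fit into a subspace of dimension $\rho-1$. So they span $L$.
\end{proof}

\section{A hitting set (proving Theorem \ref{thm:main})}\label{sec:hitting}

We use two weight vectors. The first cuts out a sparse part of the circuit, and the second keeps that part nonzero. The parameters are as follows.
\begin{enumerate}
	\item Let $D:=\min\{d,r\delta^r\}$ and $M:=(\ell(d+1))^r(n+1)^{\lfloor D/p\rfloor}$.
	\item Let $q$ be a prime with $nM^2<q\le2nM^2$. Note that $q>d$.
	\item Let $S\subset K^*$ be any set of size $dq$.
\end{enumerate}
Put
\[
	\mathcal{H}:=\bigl\{a^{w}b^{w'} \bigm| w,w'\in W_q,\ a,b\in S\bigr\}\subset K^n .
\]

\begin{theorem}\label{thm:hitting}
In every characteristic, $\mathcal{H}$ is a hitting set for the polynomials of degree at most $d$ in $A$. It has at most $d^2q^4$ points and can be constructed in $\poly(nM)$ time, counting field operations at unit cost.
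\end{theorem}
\begin{proof}
Let $P\in A$ be nonzero of degree at most $d$. By Lemmas \ref{lem:weights} and \ref{lem:few}, some $w\in W_q$ separates $E_D$. Let $Q$ be the sum of the terms of $P$ of largest $w$-weight, say $\mu$. We show that $Q$ is sparse.

Consider the orders that compare $w$-weights first. For a nonzero $g\in A$ of degree at most $D$, the leading exponents of $g$ under these orders all lie in $E_D$ and have the same weight, so they coincide. Let $L$ be the span of these exponents, over all such $g$. By Lemma \ref{lem:span}, $\dim L\le r$. Moreover,
\begin{equation}\label{eqn:inL}
	\lead(P)\in L\quad\text{under each of these orders.}
\end{equation}
If $D=r\delta^r$ this is Lemma \ref{lem:span}, and if $D=d$ then $P$ is itself one of the $g$.

Suppose some $v\in\supp(Q)$ lies outside $L$. Take a linear form $\lambda$ that vanishes on $L$ and has $\lambda(v)>0$. Order by $w$-weight, then by $\lambda$, then lexicographically. Then $\lambda(\lead(P))\ge\lambda(v)>0$, contradicting \eqref{eqn:inL}. Hence $\supp(Q)\subseteq L$, and by \eqref{eqn:count} $Q$ has at most $(d+1)^r\le M$ monomials.

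By Lemma \ref{lem:weights}, some $w'\in W_q$ separates $\supp(Q)$. In the bivariate polynomial $P(y^wz^{w'})$ the coefficient of $y^\mu$ is $Q(z^{w'})\ne0$. This bivariate polynomial has degree less than $dq$ in each variable, so it is nonzero at some point of $S\times S$.

Finally, $q$ can be found by trial division. We take $S=\{1,\ldots,dq\}$ if $p=0$ or $p>dq$. Otherwise we take $S$ inside the smallest extension of $\F_p$ with more than $dq$ elements, which has size at most $(dq)^2$ and is found by exhaustive search. All this, and listing $\mathcal{H}$, takes $\poly(q)$ time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $p=0$ or $p>\delta^r$, then $\lfloor D/p\rfloor<r$. So $M\le(\ell(d+1)(n+1))^r$, and evaluating $C'$ on $\mathcal{H}$ is the required test.
\end{proof}

\begin{remark}[Arbitrary characteristic]
We can always take $\ell\le(n+1)^\delta$. For any $p>0$, Theorem \ref{thm:hitting} then gives a test in $\poly(nd)^{r\delta+r\delta^r/p}$ time. This implies the bound $\poly(dr\delta n)^{r\delta^{r+1}}$, which \cite[Sect.~4.2]{BMS11} obtains by a separate construction.
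\end{remark}

\begin{remark}[Dependence on $n$]
Every element of $A$ is algebraic over some fixed $\rho$ of the $f_i$, so it involves only their variables, of which there are at most $r\ell\delta$. If $\lfloor D/p\rfloor<r$, the number of vectors $z$ in the proof of Lemma \ref{lem:few} is therefore at most $\binom{r\ell\delta+r}{r}\le(6\ell\delta)^r$. Using this count in $M$ improves the time in Theorem \ref{thm:main} to $\poly(n)\cdot\poly(d\ell\delta)^r$.
\end{remark}

\section{Conclusion}

Identity testing for circuits with sparse inputs of small $\trdeg$ reduces to separating a few exponent vectors. The reduction consists of one comparison of coefficients and, in positive characteristic, one dimension count. We have not treated the two depth-$4$ results of \cite{BMS11}, which concern a different circuit family and use linear maps that preserve gcds.

Small characteristic remains the interesting case (see \cite{MSS14} for a $p$-adic approach). In our proof the size of $p$ matters in a single step, the passage from $\ol{v}$ to $v$ in Lemma \ref{lem:few}. Is $\abs{E_d}\le\poly(nd\ell\delta)^r$ over every field? By Lemma \ref{lem:weights}, this would remove the assumption on the characteristic from Theorem \ref{thm:main}.

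\end{document}
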